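# Tightness of the random coding bound for linear codes and lattices, by passing to a subcode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domb, Zamir and Feder proved by a second-moment argument that the random coding exponent is exact for the average linear code and the average lattice. We replace that argument with one observation. A random subcode of a random linear code is again a random linear code, and it keeps any given wrong codeword with probability about the ratio of the two code sizes. So lowering the rate by $\Delta$ raises the error exponent by at most $\Delta$, which is exactly the straight-line part of the random coding exponent. Our proofs quote no coding theorem.

## 1. The theorems

Logarithms are natural and limits are as $N\to\infty$. For any $k\ge1$, including $k>N$, let $G_k$ be a uniformly random $k\times N$ matrix over $\mathbb F_q$.

### Linear codes

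Fix a discrete memoryless channel $W(y|x)$ with input alphabet $\mathbb F_q$. The message $u\in\mathbb F_q^k$ is sent as $uG_k+v$, where $v$ is uniform on $\mathbb F_q^N$ and independent of $G_k$. As in [1], an error occurs when some other message is at least as likely as the one sent. Let $P_k$ be the error probability averaged over the ensemble. Define

$$E_0(\rho)=-\log\sum_y\Big(\frac1q\sum_xW(y|x)^{1/(1+\rho)}\Big)^{1+\rho},\qquad E_r(R)=\max_{0\le\rho\le1}\,[E_0(\rho)-\rho R].$$

**Theorem A.** *$P_k$ does not depend on the message sent. If $(k\log q)/N\to R$, then $-\frac1N\log P_k\to E_r(R)$.*

This contains the main theorem of [1] (Theorem 2 there). That theorem also assumes that $R$ is below capacity and that the uniform input is optimal, so that $E_r$ is the channel's random coding exponent.

### Lattices

Let the noise $Z$ be standard Gaussian in $\mathbb R^N$; other variances follow by scaling. Fix a normalized log density $\delta<\delta^*=-\frac12\log(2\pi e)$. For prime $q$, Loeliger's random lattice is

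$$\Lambda_k=\beta\,\{x\in\mathbb Z^N: x\bmod q\in\operatorname{rowspace}G_k\},\qquad \beta=q^{k/N-1}e^{-\delta}.$$

By translation invariance, the error probability does not depend on the point sent. Its average is

$$L_k=\Pr\big[\,|Z-\lambda|\le|Z|\text{ for some }\lambda\in\Lambda_k\setminus\{0\}\,\big].$$

Put $\mu=e^{2(\delta^*-\delta)}>1$ and $t=\min(\mu,2)$. Poltyrev's exponent is

$$E_P(\delta)=\tfrac12\big[t-1-\log t+\log(\mu/t)\big].$$

For $\mu\ge2$ this equals $\delta^*-\delta+\frac12\log\frac e4$. (The formula printed in [1] omits this factor $\frac12$, a misprint that makes it discontinuous.)

Let $\omega_N$ be the volume of the unit ball. Stirling's formula gives $\omega_N^{-1/N}\sim\sqrt{N/(2\pi e)}$.

**Theorem B.** *Suppose that $k/N\to\kappa\in(0,1)$, that $\log q=o(N)$, and that $q^{k/N}>2\omega_N^{-1/N}$ for large $N$. Then $-\frac1N\log L_k\to E_P(\delta)$.*

This contains Theorem 3 of [1]. There $k=\lceil\kappa N\rceil$, and the lower bound on $q$ is written $O(0.5\kappa^{-1}\log N)\le\log q$. The proof in [1] spells this out as $q^{k/N}>4\omega_N^{-1/N}$. Both that condition and the literal reading $\log q\ge0.5\kappa^{-1}\log N$ imply ours.

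## 2. Previous proofs and what is new

The upper bounds on the error probability are due to Gallager [2] for codes, and to Poltyrev [3] and Loeliger [4] for lattices. Sphere-packing bounds match them above the critical rate or density [3, 5]. Gallager [6] proved tightness at all rates for codes with independent codewords.

Domb, Zamir and Feder [1] settled the linear and lattice cases. Their proof has three stages:

1. Find the joint law of two competing codewords, given the transmitted one.
2. Apply de Caen's second-moment inequality [7] to the union of the pairwise error events.
3. Evaluate the resulting moments of the conditional pairwise error probability, using known exponent calculations.

The simplest variant I know keeps one competitor on each line through the transmitted message. The error events then become pairwise independent, and Shulman's lemma [8] shows that their truncated union bound is tight within a factor of 2. This shortens stages 1 and 2, but it is still a second-moment proof. It also still needs stage 3, by the analysis of [6] or by types and convex duality as in [9].

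**What is new** is a proof that needs none of the three stages. The lower bound never considers two competitors together, uses no inequality for unions, and never estimates a pairwise error probability. The lemma below moves the problem to a larger code, where errors are forced simply because decoding regions are disjoint.

The lemma is a double count of the kind used for the local LYM inequality. Step 3 below is Gallager's bound [2], and Step 4 is a standard change of measure in the style of [5, 10]. The Gaussian estimates follow [3, 4]. I include these classical parts so that no work is hidden in a citation. I know of no earlier use of the subcode argument for this problem, but my account of the literature beyond [1] is from memory.

## 3. The subcode lemma

For $A\subseteq\mathbb F_q^N$, let

$$h_k(A)=\Pr[\,uG_k\in A\text{ for some }u\ne0\,].$$

Each $uG_k$ with $u\neq0$ is uniform, so the union bound gives

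$$h_k(A)\le q^{k-N}|A|.\tag{1}$$

**Lemma.** *If $1\le k\le K$, then*

$$h_k(A)\ \ge\ \frac{q^k-1}{q^K-1}\,h_K(A)\ \ge\ \tfrac12\,q^{k-K}h_K(A).$$

*Proof.* Let $B$ be a uniformly random $k\times K$ matrix of rank $k$, independent of $G_K$. A surjective linear map sends uniform columns to uniform columns, so $BG_K$ has the law of $G_k$.

Condition on a value of $G_K$ for which some $u\ne0$ has $uG_K\in A$, and fix one such $u$. By symmetry, the row space of $B$ contains $u$ with probability $(q^k-1)/(q^K-1)$. In that case $u=wB$ for some $w\ne0$, and $w(BG_K)\in A$. ∎

## 4. Proof of Theorem A

### Step 1. Comparing two rates

Whatever the message, the transmitted word $X$ is uniform and independent of $G_k$, because $v$ is. So the input and output $(X,Y)$ have law $q^{-N}W^N(y|x)$ and are independent of $G_k$. The other messages have codewords $X+uG_k$ with $u\ne0$. Hence

$$P_k=\mathbb E\,h_k(A_{X,Y}),\qquad A_{x,y}=\{d:W^N(y|x+d)\ge W^N(y|x)\}.$$

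This does not depend on the message, and the lemma gives

$$\boxed{P_k\ \ge\ \tfrac12\,q^{k-K}P_K\qquad(K\ge k).}\tag{2}$$

Below the critical rate $R_{\rm cr}=E_0'(1)$, we have $E_r(R)=E_r(R_{\rm cr})+R_{\rm cr}-R$. So (2) carries tightness at $R_{\rm cr}$ to every lower rate. **If we grant the two classical facts that [1] also quotes, namely the upper bound and its tightness for $R\ge R_{\rm cr}$, the proof ends here.** The remaining steps finish the proof without them.

### Step 2. Notation

Discard outputs that never occur. Let $\rho\in[0,1]$ attain the maximum defining $E_r(R)$, and write $s=1/(1+\rho)$ and $E_0=E_0(\rho)$. Define

$$a(y)=\frac1q\sum_xW(y|x)^s,\qquad Q(y)=e^{E_0}a(y)^{1+\rho},$$

and, on pairs with $W(y|x)>0$,

$$i(x,y)=\log\frac{W(y|x)^s}{a(y)},\qquad V(x,y)=\frac1q\,Q(y)\,e^{i(x,y)}.$$

Both $Q$ and $V$ are probability distributions. For words with $W^N(y|x)>0$, put $S=\sum_{j=1}^N i(x_j,y_j)$. The definitions give

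$$W^N(y|x)=Q^N(y)\,e^{(1+\rho)S-NE_0},\qquad q^{-N}W^N(y|x)=V^N(x,y)\,e^{\rho S-NE_0}.\tag{3}$$

Let $I=\mathbb E_V\,i$ and $D=E_0-\rho I$. Direct differentiation gives

$$\frac{d}{d\rho}\log a(y)^{1+\rho}=-\frac1q\sum_xe^{i(x,y)}\,i(x,y),$$

so $E_0'(\rho)=I$. Since $\rho$ is a maximizer, $I>R$ forces $\rho=1$ and $I<R$ forces $\rho=0$. In all cases $(I-R)^+=\rho(I-R)$, and therefore

$$E_r(R)=D+(I-R)^+.\tag{4}$$

### Step 3. Upper bound

We have

$$q^{-N}|A_{x,y}|\le q^{-N}\sum_{x'}\Big(\frac{W^N(y|x')}{W^N(y|x)}\Big)^s=e^{-S}.$$

A probability that is at most $b$ is also at most $b^\rho$. So (1) and (3) give

$$P_k\le q^{k\rho}\,\mathbb E\,e^{-\rho S}=q^{k\rho}e^{-NE_0}=e^{-NE_r(R)+o(N)}.$$

### Step 4. Lower bound

Fix $\varepsilon>0$, and let $K$ be the least integer $K\ge k$ with $q^K\ge e^{N(I+4\varepsilon)}$. Send a uniformly random message using the ensemble with $K$ rows. Let $T$ be the event $|S-NI|\le N\varepsilon$.

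By the law of large numbers, $V^N(T)\to1$. The second identity in (3) then gives

$$\Pr[T]\ge(1-o(1))\,e^{-N(D+\varepsilon)}.$$

On $T$, the first identity in (3) gives $W^N(y|x)\le Q^N(y)\,e^{N(I-D+2\varepsilon)}$. In any fixed code, each output $y$ is decoded correctly for at most one of the $q^K$ messages. Hence

$$\Pr[T\text{ and no error}]\le q^{-K}\sum_yQ^N(y)\,e^{N(I-D+2\varepsilon)}\le e^{-N(D+2\varepsilon)}.$$

Subtracting, we get $P_K\ge(1-o(1))\,e^{-N(D+\varepsilon)}$.

Finally, $(K-k)(\log q)/N\to(I+4\varepsilon-R)^+$. By (2) and (4),

$$\limsup\,-\frac1N\log P_k\le D+(I-R)^++5\varepsilon=E_r(R)+5\varepsilon.$$

Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem B

The hypotheses imply $q\to\infty$. Since $\kappa<1$, they also imply $\beta\to0$.

### Step 1. Comparing two densities

For $K\ge k$, define $\Lambda_K$ and $L_K$ from $G_K$, keeping the same $q$ and the same $\beta$. Given $Z=z$, an error occurs exactly when the row space of the generator matrix meets

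$$A_z=\{x\bmod q:\ x\in\mathbb Z^N\setminus\{0\},\ |z-\beta x|\le|z|\}.$$

If $0\in A_z$, an error is certain for both lattices. Otherwise the two conditional error probabilities are $h_k(A_z)$ and $h_K(A_z)$. Applying the lemma and averaging over $z$ gives

$$L_k\ge\tfrac12\,q^{k-K}L_K.\tag{5}$$

### Step 2. Lower bound

Take

$$K=k+\Big\lceil\frac{N\log(\mu/t)}{2\log q}\Big\rceil.$$

Since $\log q=o(N)$, we have $q^{K-k}=(\mu/t)^{N/2}e^{o(N)}$. Since $q\to\infty$, we have $K=k+o(N)<N$ for large $N$. By (1) with $A=\{0\}$, the matrix $G_K$ therefore has rank $K$ with probability at least $\frac12$. When it does, the Voronoi cell of $\Lambda_K$ has volume

$$\nu=(\beta q)^Nq^{-K}=e^{-N\delta}q^{k-K}=(2\pi e\,t)^{N/2}e^{o(N)}.$$

The centered ball of volume $2\nu$ has squared radius $(t+o(1))N$. At least half of this ball lies outside the cell, and noise in that part causes an error. Bounding the Gaussian density below by its value on the boundary of the ball, we get

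$$L_K\ge\tfrac12\,\nu\,(2\pi)^{-N/2}e^{-(t+o(1))N/2}=e^{-\frac N2(t-1-\log t)+o(N)}.$$

By (5), $L_k\ge e^{-NE_P(\delta)+o(N)}$.

### Step 3. Upper bound

Let $r=e^{-\delta}\omega_N^{-1/N}$. Then $r^2\sim\mu N$, and the last hypothesis of the theorem says that $\beta q>2r$.

Suppose $|z|\le r$. Every $x$ in the definition of $A_z$ satisfies $0<|x|\le2r/\beta<q$, so $0\notin A_z$. The unit cubes centered at these points $x$ have disjoint interiors and lie in a ball of radius $|z|/\beta+\sqrt N/2$. So (1) gives

$$\Pr[\text{error}\mid Z=z]\le q^{k-N}\omega_N\Big(\frac{|z|}\beta+\frac{\sqrt N}2\Big)^N=\Big(\frac{|z|+\beta\sqrt N/2}{r}\Big)^N.$$

This bound also holds for $|z|>r$, since it then exceeds 1.

Raise the bound to the power $t-1\in(0,1]$ and put $p=(t-1)N$. For large $N$ we have $p\ge1$, and Minkowski's inequality gives

$$L_k\le r^{-p}\Big((\mathbb E|Z|^p)^{1/p}+\beta\sqrt N/2\Big)^p.$$

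By polar coordinates and Stirling's formula,

$$\mathbb E|Z|^p=2^{p/2}\,\frac{\Gamma(tN/2)}{\Gamma(N/2)}=(N/e)^{p/2}\,t^{tN/2}e^{o(N)}.$$

Thus $(\mathbb E|Z|^p)^{1/p}$ has order $\sqrt N$. Since $\beta\to0$, the term $\beta\sqrt N/2$ costs only a factor $e^{o(N)}$. Hence

$$L_k\le(e\mu)^{-p/2}\,t^{tN/2}e^{o(N)}=\exp\Big(-\frac N2\big[t-1-\log t+(t-1)\log(\mu/t)\big]+o(N)\Big).$$

Either $t=2$ or $t=\mu$, so $(t-1)\log(\mu/t)=\log(\mu/t)$. Therefore $L_k\le e^{-NE_P(\delta)+o(N)}$. ∎

## 6. Remarks on conventions

**Ties.** Breaking ties uniformly at random changes $P_k$ by a factor of at most 2, so Theorem A is unaffected.

**General outputs.** The proof of Theorem A works for any output alphabet, with densities and integrals in place of probabilities and sums. Since $i\le\log q$, the quantity $e^i|i|$ is bounded, so $i$ is $V$-integrable. Together with Jensen's inequality $a(y)^{1+\rho}\le\frac1q\sum_xW(y|x)$, this also justifies differentiating $E_0$ under the integral.

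**Rank.** In Theorem B, $G_k$ is rank deficient with probability at most $q^{k-N}$, which is superexponentially small. Excluding such matrices, or counting them as errors, does not change the exponent.
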